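\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\GG{\mathscr{G}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}

\begin{document}

\title[Kirchberg algebras from a prescribed group]{Stable Kirchberg algebras as crossed products by a prescribed group}
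\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the groups that yield every stable UCT Kirchberg algebra as a crossed product of a commutative $C^*$-algebra. A countable group does so if and only if it is not supramenable. The actions can be chosen free, minimal and amenable, on spaces of dimension at most one, and this bound is sharp. For suitable groups, some of them polycyclic, the space can always be the non-compact Cantor set. We also obtain the corresponding characterisation of second countable locally compact groups.
\end{abstract}

\maketitle

\section{Introduction}

The Kirchberg--Phillips theorem \cite{Kirchberg,Phillips} classifies stable Kirchberg algebras in the UCT class by their $K$-groups. A construction of such algebras therefore produces all of them once its $K$-theory can be prescribed. This has been achieved for several kinds of graph algebras \cite{Spielberg,Katsura4}, and recently for principal \'etale groupoids \cite{ES1,ES2,Principal}.

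For crossed products it was achieved by Wu \cite[Theorem~B]{Wu}, who showed that every stable UCT Kirchberg algebra $A$ has the form $C_0(X)\rtimes G$. There $X$ is the boundary of a directed tree, and $G$ is the fundamental group of a graph of infinite cyclic groups. The group is built from the $K$-theory of $A$, and the action is not free. Buss and Kranz \cite{BK} deduced a version for unital algebras and partial actions. Curda, Hua and Slutsky \cite{CHS} obtained $\OO_\infty$ from an action of an acyclic hyperbolic group.

A second line of work starts from the group. R{\o}rdam and Sierakowski \cite{RS} constructed a Kirchberg crossed product from each exact non-amenable group. In the stable case the relevant notion is \textit{supramenability}: a group is supramenable if it has no non-empty paradoxical subset. Groups of subexponential growth are supramenable, whereas non-amenable groups and groups containing a free semigroup on two generators are not. Kellerhals, Monod and R{\o}rdam \cite[Theorem~1.3]{KMR} showed that a countable group with an exact non-supramenable subgroup has a free action whose crossed product is \textit{some} stable UCT Kirchberg algebra. Neither construction identifies the algebra. For free groups, the $K$-theory of certain examples was computed in \cite{ElliottSierakowski,Suzuki}.

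We show that the group and the algebra can be prescribed at the same time, and that supramenability is the only obstruction.

\begin{introthm}[Corollary~\ref{coro:discrete}]\label{thm:A}
For a countable group $G$, the following are equivalent.
\begin{enumerate}[(1)]
\item $G$ is not supramenable.
\item Some crossed product $C_0(X)\rtimes_r G$ is a Kirchberg algebra.
\item Every stable UCT Kirchberg algebra is isomorphic to $C_0(X)\rtimes G$ for a free, minimal, amenable action of $G$ on a second countable locally compact Hausdorff space $X$ with $\dim X\le 1$.
\end{enumerate}
\end{introthm}

Thus Wu's family of groups can be replaced by the single group $\F_2$, by the lamplighter group, by any non-amenable torsion group, or by any non-exact group. The next theorem shows that the bound on the dimension is optimal, and gives conditions under which it can be lowered. A \textit{proper free semigroup} is a coarsely embedded free semigroup on two generators (Definition~\ref{def:tree}). A group has one if it contains $\F_2$, or a finitely generated solvable group of exponential growth.

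\begin{introthm}[Theorem~\ref{thm:Cantor}]\label{thm:B}
Let $G$ be a countable non-supramenable group and $A$ a stable UCT Kirchberg algebra. The space $X$ realising $A$ in Theorem~\ref{thm:A} can be taken to be the non-compact Cantor set in each of the following cases:
\begin{enumerate}[(1)]
\item $K_1(A)$ is zero, or free abelian of infinite rank;
\item $K_1(A)$ is free abelian, and $G$ has a proper free semigroup;
\item $G$ contains a direct product of four non-supramenable groups, one of which has a proper free semigroup.
\end{enumerate}
For $G=\F_n$ with $2\le n<\infty$, a zero-dimensional $X$ exists only if $K_1(A)$ is free abelian.
\end{introthm}

Case (1) removes the exactness hypothesis from the theorem of \cite{KMR}. Case (3) places no condition on $A$. It applies to $SL_8(\Z)$, and to the fourth power of any polycyclic group of exponential growth. For these groups we keep the zero-dimensionality of Wu's spaces while fixing the group and making the action free.

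Our proof does not use discreteness. By a \textit{binary tree} in a locally compact group we mean a uniformly discrete Lipschitz copy of the rooted binary tree.

\begin{introthm}[Theorem~\ref{thm:main} and Corollary~\ref{coro:discrete}]\label{thm:C}
Theorem~\ref{thm:A} holds for second countable locally compact groups, if (1) is replaced by the condition that $G$ has a binary tree and the bound in (3) by $\dim X\le\dim G+1$. For a connected Lie group, the three conditions are equivalent to exponential growth.
\end{introthm}

We obtain $X$ by inducing the groupoid of a topological graph along a $G$-valued cocycle; Section~\ref{sec:background} reviews these notions. There are two difficulties. The first is that the induced space need not be Hausdorff. For that we need a coarsely embedded tree (compare \cite{Abadie,BK}), while non-supramenability only supplies a Lipschitz one. Coarsely embedded trees were known to exist in non-amenable groups \cite{BS}, and in solvable or connected Lie groups of exponential growth \cite{CT}. In Section~\ref{sec:trees} we use the Lov\'asz local lemma to extract one from an arbitrary binary tree.

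The second difficulty is that the tree need not be periodic. Its steps generate a dynamical system over which we have no control, and whose $K$-theory has to be cancelled. We do this in Section~\ref{sec:presentations}, by imposing relations one at a time while keeping the matrix of relations left invertible. Section~\ref{sec:graphs} turns such matrices into topological graphs. Here we use two earlier ideas. One is Katsura's use of circles to control the two $K$-groups by two matrices \cite{Katsura4}, which also underlies \cite{Wu}. The other is Evington and Sibbel's insertion of a minimal system into a topological graph to remove isotropy \cite{ES1}. The main theorems are proved in Section~\ref{sec:main}.

\section{Background}\label{sec:background}

This section fixes conventions and records the results that we quote. Topological spaces, groups and groupoids are second countable, locally compact and Hausdorff, and countable groups are discrete. We write $\dim$ for covering dimension, and $\N=\{1,2,\dots\}$. The \textit{non-compact Cantor set} is the unique non-compact zero-dimensional space without isolated points.

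\subsection{Groupoids and Kirchberg algebras}

An \'etale groupoid is \textit{principal} if its isotropy is trivial, and \textit{minimal} if its orbits are dense. It is \textit{locally contracting} if every non-empty open set of units contains an open set $V$ such that some open bisection carries $\overline V$ onto a proper subset of $V$.

\begin{thm}\label{thm:quoted}~
\begin{enumerate}[(1)]
\item The $C^*$-algebra of a principal, minimal, amenable, locally contracting \'etale groupoid is a UCT Kirchberg algebra \cite{RenaultBook,AD,ADR,Tu}.
\item A separable $C^*$-algebra that is Morita equivalent to a UCT Kirchberg algebra is itself one \cite{Rordam}. Non-unital Kirchberg algebras are stable \cite{Zhang}. Stable UCT Kirchberg algebras with isomorphic $K$-groups are isomorphic \cite{Kirchberg,Phillips}.
\item Let a countable group $\Gamma$ act freely and amenably on a zero-dimensional space $X$, and put $H_p=H_p(\Gamma,C_c(X,\Z))$. If $H_p=0$ for all $p\ge2$, then $K_i(C_0(X)\rtimes\Gamma)\cong H_i$ for $i=0,1$.
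\end{enumerate}
\end{thm}

Part (3) is a degenerate case of the spectral sequence of \cite{PY}. We use it only for Theorem~\ref{thm:B}(3).

\subsection{Topological graphs}

A \textit{topological graph} $E$ consists of spaces $E^0,E^1$, a local homeomorphism $s\colon E^1\to E^0$ and a continuous map $r\colon E^1\to E^0$. A vertex is \textit{regular} if it has a neighbourhood $V$ such that $r^{-1}(V)$ is compact and $r(r^{-1}(V))=V$. Otherwise it is \textit{singular}. We write $E^0_{rg}$ for the set of regular vertices.

Paths are written $e_1e_2\cdots$ with $s(e_i)=r(e_{i+1})$, so the last edge of a finite path is at its source. Vertices are paths of length zero, and $E^*=\bigsqcup_{n\ge0}E^n$ is the space of finite paths. The \textit{boundary} $\partial E$ consists of the infinite paths and the finite paths with singular source. For $S\subseteq E^*$, let $Z(S)$ be the set of boundary paths with an initial segment in $S$. The sets $Z(U)\setminus Z(K)$, with $U$ open and $K$ compact, form a base for the topology of $\partial E$, and each $Z(K)$ is compact.

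The shift $\sigma$ deletes the first edge of a boundary path of positive length. It is a local homeomorphism, and its Deaconu--Renault groupoid is
\[
\GG_E=\{(\mu x,|\mu|-|\nu|,\nu x):\mu,\nu\in E^*,\ x\in\partial E,\ s(\mu)=s(\nu)=r(x)\}.
\]
This groupoid is \'etale and amenable \cite{RenaultCuntz}, and $C^*(\GG_E)$ is Katsura's algebra $\OO(E)$. We refer to \cite{Yeend,KL} for the boundary and for this isomorphism.

\begin{thm}[{\cite[Corollary~6.10]{Katsura1}}]\label{thm:sixterm}
For $i=0,1$, let $\Delta_i\colon K_i(C_0(E^0_{rg}))\to K_i(C_0(E^0))$ be the map induced by inclusion minus the map induced by the $C^*$-correspondence of $E$. There are exact sequences
\[
0\to\coker\Delta_i\to K_i(\OO(E))\to\ker\Delta_{1-i}\to0 .
\]
\end{thm}

\subsection{Induced actions}

Let $\GG$ be an \'etale groupoid with unit space $Y$. A continuous homomorphism $c\colon\GG\to G$ is a \textit{proper cocycle} if $(r,c,s)\colon\GG\to Y\times G\times Y$ is a proper map. The groupoid acts on $G\times Y$ by
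\[
(g,r(\gamma))\cdot\gamma=(gc(\gamma),s(\gamma)).
\]
The quotient $X$, with $G$ acting by left multiplication, is the \textit{induced space}. We write $\pi\colon G\times Y\to X$ for the quotient map. The following lemma is standard.

\begin{lemma}\label{lemma:induce}
Let $\GG$ be principal, minimal and amenable, and let $c$ be a proper cocycle. Then $X$ is second countable, locally compact and Hausdorff, and $\pi$ is a local homeomorphism. The action of $G$ on $X$ is free, minimal and amenable, and $C_0(X)\rtimes G=C_0(X)\rtimes_rG$ is Morita equivalent to $C^*(\GG)$. If $G$ is discrete and $\GG$ is locally contracting, then so is $G\ltimes X$.
\end{lemma}

\begin{proof}
The action of $\GG$ is free because $\GG$ is principal, and proper because $c$ is. Since $\GG$ is \'etale, the assertions about $X$ and $\pi$ follow. The commuting action of $G$ on $G\times Y$ is free and proper, with quotient $Y$. Hence $G\times Y$ is an equivalence between $G\ltimes X$ and $\GG$. Equivalence preserves isotropy groups, minimality and amenability \cite[Theorem~2.2.17]{ADR}, and it yields a Morita equivalence \cite[Theorem~2.8]{MRW}.

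Finally, let $G$ be discrete, and suppose that $\pi$ is injective on an open set $\{g\}\times O$. Then $\gamma\mapsto(gc(\gamma)g^{-1},\pi(g,s(\gamma)))$ identifies $\GG|_O$ with the restriction of $G\ltimes X$ to $\pi(\{g\}\times O)$. This gives the last assertion.
\end{proof}

\section{Binary trees in groups}\label{sec:trees}

In Section~\ref{subsec:proper} we show that a binary tree in a group can be made proper, and in Section~\ref{subsec:bases} we encode a proper tree by a dynamical system. Section~\ref{subsec:notree} treats groups without binary trees.

\subsection{Proper trees}\label{subsec:proper}

Let $W$ be the free monoid on the letters $a,b$, with empty word $\varnothing$. We view $W$ as a rooted tree in which $w$ has children $aw$ and $bw$. The distance $d(u,v)$ is the total number of letters left in $u$ and $v$ once their longest common suffix is deleted.

\begin{defin}\label{def:tree}
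A \textit{binary tree} in a group $G$ is a map $\tau\colon W\to G$ such that
\begin{enumerate}[(i)]
\item the \textit{steps} $\tau(\ell w)\tau(w)^{-1}$, for $\ell\in\{a,b\}$ and $w\in W$, lie in a compact set; and
\item some neighbourhood of $1$ contains no element $\tau(u)\tau(v)^{-1}$ with $u\ne v$.
\end{enumerate}
It is \textit{proper} if, for every compact $C\subseteq G$, the function $d$ is bounded on $\{(u,v):\tau(u)\tau(v)^{-1}\in C\}$. A \textit{proper free semigroup} is a proper binary tree that is also a homomorphism.
\end{defin}

\begin{remark}\label{rmk:trees}
A countable group has a binary tree if and only if it is not supramenable. Indeed, the image of a binary tree is paradoxical. Conversely, a non-supramenable group receives an injective Lipschitz map from $\F_2$ \cite[Theorem~1.1]{KMR}, which we may restrict to $W$.

A compactly generated group with a binary tree has exponential growth. Conversely, Cornulier and Tessera \cite{CT} proved that a connected Lie group or finitely generated solvable group of exponential growth contains a quasi-isometrically embedded free semigroup on two generators. Such a group therefore has a proper free semigroup.
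\end{remark}

Let $\rho$ be a right Haar measure and $V$ a compact symmetric neighbourhood of $1$. If the sets $Vg$, $g\in S_0$, are pairwise disjoint, then
\begin{equation}\label{eq:packing}
|S_0\cap Ch|\le\rho(VC)/\rho(V)\qquad\text{for all compact $C\subseteq G$ and all $h\in G$.}
\end{equation}

\begin{thm}\label{thm:proper}
A group that has a binary tree has a proper binary tree.
\end{thm}

The proof uses the local lemma in the following form \cite[Lemma~5.1.1]{AS}. Suppose that we have finitely many events $A_i$, sets of indices $N(i)$, and numbers $x_i\in[0,1)$. If each $A_i$ is independent of the family $\{A_j:j\notin N(i)\cup\{i\}\}$ and has probability at most $x_i\prod_{j\in N(i)}(1-x_j)$, then with positive probability no $A_i$ occurs.

\begin{proof}
Let $\tau$ be a binary tree. Let $T$ be the rooted tree of words whose length is divisible by $13$, in which the children of $w$ are the $2^{13}$ words $uw$ with $|u|=13$.

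By \eqref{eq:packing} we can choose symmetric compact sets $C_1\subseteq C_2\subseteq\cdots$, the first few possibly empty, with two properties. Every compact set lies in some $C_m$; and for each $u\in T$, at most $2^m$ vertices $v\in T$ satisfy $\tau(v)\tau(u)^{-1}\in C_m$. Call a geodesic segment of length $m\ge1$ in $T$ \textit{bad} if its endpoints $u,v$ satisfy $\tau(v)\tau(u)^{-1}\in C_m$, and give it weight $2^{-11m}$.

A segment of length $m$ through a vertex $t$ has an endpoint within distance $m/2$ of $t$. There are at most $(2^{14})^{m/2}$ such points, so at most $2^{8m}$ bad segments of length $m$ contain $t$. Hence the bad segments containing $t$ have total weight at most $\sum_{m\ge1}2^{-3m}=1/7$.

Split the children of each vertex into two sets of size $2^{12}$. From each set choose one child, uniformly and independently, and \textit{keep} the edge leading to it. The event that all edges of a given segment of length $m$ are kept has probability at most $2^{-12m}$. It is independent of the family of corresponding events for segments sharing no vertex with the given one. The product of $1-x$ over the weights $x$ of the bad segments that meet the given one is at least $(6/7)^{m+1}\ge2^{-m}$. So the local lemma applies to any finite family of bad segments. By compactness of the space of choices, there is a choice for which no bad segment is kept entirely.

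For this choice, the kept edges that are connected to the root give an isometric embedding $\iota\colon W\to T$, and $\tau'=\tau\circ\iota$ is a binary tree. If $\tau'(u)\tau'(v)^{-1}\in C_m$ and $d(u,v)\ge m$, then the segment from $\iota(u)$ to $\iota(v)$ is both bad and kept, which is impossible. Thus $\tau'$ is proper.
\end{proof}

\subsection{Bases}\label{subsec:bases}

\begin{defin}
A \textit{base} for $G$ is a non-empty compact zero-dimensional space $B$, with an action of $W$ by continuous maps and a continuous map $c\colon W\times B\to G$, such that:
\begin{enumerate}[(B1)]
\item every orbit $Wz$ is dense, and $wz\ne z$ whenever $w\ne\varnothing$;
\item $c(uv,z)=c(u,vz)c(v,z)$; and
\item for every compact $C\subseteq G$ there is $n_C\in\N$ such that $d(u,v)\le n_C$ whenever $c(u,z)c(v,z)^{-1}\in C$ for some $z\in B$.
\end{enumerate}
\end{defin}

\begin{notation}
For a base $B$, we write $M=C(B,\Z)$, which is a countable free abelian group. We put $\delta_\ell f=f-f\circ\ell$ for $\ell\in\{a,b\}$, and
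\[
D=M^2/\{(\delta_af,\delta_bf):f\in M\}.
\]
\end{notation}

\begin{prop}\label{prop:base}
A group with a binary tree has a base. A group with a proper free semigroup has a base for which $D$ is free abelian.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:proper} there is a proper binary tree $\tau$. Let $C$ be a compact set containing its steps, and let $\psi\colon\mathcal C\to C\times C$ be a continuous surjection from the Cantor set. Choose $y_0\in\mathcal C^W$ with
\[
\psi(y_0(w))=\big(\tau(aw)\tau(w)^{-1},\tau(bw)\tau(w)^{-1}\big).
\]
Let $W$ act on $\mathcal C^W$ by $(wy)(u)=y(uw)$. Put $(c(a,y),c(b,y))=\psi(y(\varnothing))$, and extend $c$ by (B2). Then $c(u,wy_0)=\tau(uw)\tau(w)^{-1}$, so
\[
c(u,wy_0)c(v,wy_0)^{-1}=\tau(uw)\tau(vw)^{-1}.
\]
Since $d(uw,vw)=d(u,v)$, condition (B3) holds on $Wy_0$. Applying it to compact neighbourhoods shows that it holds on $\overline{Wy_0}$.

Let each word act on the $2$-adic integers $\Z_2$ by adding its length. Take $B$ to be a minimal non-empty closed subset of $\overline{Wy_0}\times\Z_2$ with $WB\subseteq B$, and let $c$ depend on the first coordinate only. Then (B1)--(B3) hold.

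Now let $\tau$ be a proper free semigroup. Take $B$ to be a Sturmian subshift, let both letters act as the shift, and put $c(w,z)=\tau(w)$. This is a base, and $D\cong M\oplus M/\delta_aM\cong M\oplus\Z^2$ by \cite{PSS}.
\end{proof}

\subsection{Groups without binary trees}\label{subsec:notree}

For discrete groups, the invariant measure in the next result is provided by \cite[Theorem~1.1]{KMR}.

\begin{prop}\label{prop:notree}
If $G$ has no binary tree, then $G$ is unimodular and every minimal action of $G$ has a non-zero invariant Radon measure. Consequently, no crossed product $C_0(X)\rtimes_rG$ is simple and purely infinite.
\end{prop}

\begin{proof}
With $V$ and $\rho$ as in \eqref{eq:packing}, put $\alpha=3\rho(V^2)/\rho(V)$. We claim that for every non-empty closed $S\subseteq G$ and every compact $C\subseteq G$, there is a compact set $\Phi\subseteq VS$ with
\begin{equation}\label{eq:Folner}
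\rho(\Phi)>0\quad\text{and}\quad\rho(C\Phi\cap S)\le\alpha\rho(\Phi).
\end{equation}
Choose a maximal $S_0\subseteq S$ for which the sets $Vg$, $g\in S_0$, are disjoint. Then $S\subseteq V^2S_0$. Put $C'=V^2CV$, and suppose that $|C'F\cap S_0|\ge3|F|$ for all finite $F\subseteq S_0$. By \eqref{eq:packing} and Hall's marriage theorem, there are injections $t_0,t_a,t_b\colon S_0\to S_0$ with disjoint ranges, each sending every $g$ into $C'g$. Choosing $\tau(\varnothing)\in t_0(S_0)$ and putting $\tau(\ell w)=t_\ell(\tau(w))$ defines a binary tree, a contradiction. So some finite $F\subseteq S_0$ has $|C'F\cap S_0|<3|F|$. The set $\Phi=VF$ satisfies \eqref{eq:Folner}, because $C\Phi\cap S\subseteq V^2(C'F\cap S_0)$.

Taking $S=G$ and $C=\{g\}$ shows that the modular function is bounded. Hence $G$ is unimodular.

Let $G$ act minimally on $X$. Take a point $x$ with a compact neighbourhood $K$, and put $S=\{g:gx\in K\}$. Let $C_n$ be an increasing sequence of compact symmetric neighbourhoods of $1$ with union $G$, and let $\Phi_n$ satisfy \eqref{eq:Folner} for $C=C_n^{n+2}$. Write $\lambda_{n,j}$ for the image of $\rho(\Phi_n)^{-1}\rho|_{C_n^j\Phi_n}$ under $g\mapsto gx$. For $j\le n+2$ and $g\in C_n$ we have
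\[
\lambda_{n,j}(VK)\ge1,\qquad\lambda_{n,j}(K)\le\alpha,\qquad g_*\lambda_{n,j}\le\lambda_{n,j+1}.
\]
Any compact subset of $X$ is covered by finitely many translates of $K$, say $k$. So for large $n$ and all $j\le n+1$, it has $\lambda_{n,j}$-measure at most $k\alpha$. The averages $\lambda_n=\frac1n\sum_{j=1}^n\lambda_{n,j}$ therefore have a vague cluster point $\lambda$, which is a non-zero Radon measure. Since $g_*\lambda_n\le\lambda_n+\frac1n\lambda_{n,n+1}$ for $g\in C_n$, we get $g_*\lambda\le\lambda$ for all $g\in G$. Thus $\lambda$ is invariant.

If $C_0(X)\rtimes_rG$ is simple, then the action is minimal. As $G$ is unimodular, the dual weight of $\lambda$ is a non-zero densely defined lower semicontinuous trace. A purely infinite simple $C^*$-algebra has no such trace.
\end{proof}

\section{Presentations of abelian groups over a base}\label{sec:presentations}

Fix a base $B$. In this section we present an arbitrary countable abelian group by a matrix of operators on $M$. The matrices have a special shape, chosen so that they come from topological graphs.

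\begin{notation}
Let $R$ be the ring of operators on $M_\Q=M\otimes\Q$ of the form $f\mapsto\sum_wg_w\cdot(f\circ w)$, where the sum is finite and $g_w\in M_\Q$. Such an operator is \textit{integral} if the $g_w$ can be taken in $M$. We introduce symbols $v_j,o_j,p_j,q_j$ for $j\in\N$, and for $0\le n\le\infty$ we put
\[
J_n=\{p_j,q_j:j\le n\},\qquad I_n=\{v_j:j\in\N\}\cup\{o_j:j\le n\}\cup J_n.
\]
We write $M^{(I)}$ for the direct sum of copies of $M$ indexed by $I$, and $f[v]$ for the element $f$ of the summand indexed by $v$.
\end{notation}

\begin{construction}\label{con:steps}
We build homomorphisms $\Delta^n\colon M^{(J_n)}\to M^{(I_n)}$, starting from $\Delta^0=0$. At step $n+1$ we choose columns $P,Q\colon M\to M^{(I_n)}$ of integral operators, each with finitely many non-zero entries. We then extend $\Delta^n$ by
\begin{equation}\label{eq:step}
\begin{aligned}
\Delta^{n+1}(f[p_{n+1}])&=(\delta_af)[p_{n+1}]-f[o_{n+1}]-Pf,\\
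\Delta^{n+1}(f[q_{n+1}])&=(\delta_bf)[q_{n+1}]-f[o_{n+1}]-Qf.
\end{aligned}
\end{equation}
We say that this step \textit{kills} the element
\[
\xi=P1-Q1=\Delta^{n+1}(1[q_{n+1}]-1[p_{n+1}]).
\]
The union of the maps $\Delta^n$ is written $\Delta\colon M^{(J_\infty)}\to M^{(I_\infty)}$.
\end{construction}

\begin{thm}\label{thm:rule}
Let $H$ be a countable abelian group and let $\kappa\in\{0,1,\dots,\infty\}$. If $0<\kappa<\infty$, assume that $D$ is free abelian. There is a rule that selects $\xi_n\in M^{(I_n)}$ in terms of the first $n$ steps, with the following property. If step $n+1$ kills $\xi_n$ for every $n\ge0$, then $\coker\Delta\cong H$ and $\ker\Delta$ is free abelian of rank $\kappa$.
\end{thm}

Note that only $P1-Q1$ is prescribed, and not the columns themselves. We prove the theorem after three lemmas.

Fix $z_0\in B$. A homomorphism $M\to H$ is \textit{atomic} if it has the form $f\mapsto\sum_wf(wz_0)h_w$, a finite sum with $h_w\in H$. The composite of an atomic map with an integral operator is atomic.

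\begin{lemma}\label{lemma:R}~
\begin{enumerate}[(1)]
\item If $f\in M$ and $\delta_af=\delta_bf=0$, then $f$ is constant. The group $D$ is torsion-free.
\item For each non-zero $g\in M_\Q$ there is $T\in R$ with $Tg=1$.
\item If $T\in R$ and $T1=1$, then $T-1\in R\delta_a+R\delta_b$.
\item If $\nu$ is atomic and $\nu(1)=0$, then $\nu=\lambda_a\delta_a-\lambda_b\delta_b$ for some atomic $\lambda_a,\lambda_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orbits are dense. So if $\delta_af$ and $\delta_bf$ vanish modulo an integer $m\ge0$, then $f$ is constant modulo $m$. Both parts of (1) follow.

For (2), density of orbits and compactness give a finite partition of $B$ into clopen sets $U_w$ such that $g\circ w$ does not vanish on $U_w$. Take $g_w=1_{U_w}/(g\circ w)$.

For a word $w=\ell_k\cdots\ell_1$ we have
\[
f-f\circ w=\sum_{i=1}^k(\delta_{\ell_i}f)\circ(\ell_{i-1}\cdots\ell_1).
\]
This identity gives (3), since $Tf-f=\sum_wg_w\cdot(f\circ w-f)$. It also gives (4), since $\nu(f)=\sum_w(f(wz_0)-f(z_0))h_w$.
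\end{proof}

\begin{defin}
A \textit{marking} of $\Delta^n$ is a surjective homomorphism $\phi^n\colon M^{(I_n)}\to H$ that is atomic on each summand and satisfies $\phi^n\Delta^n=0$. Its \textit{defect} is $N^n=\ker\phi^n/\im\Delta^n$. The pair $(\Delta^n,\phi^n)$ is \textit{split} if $N^n$ is torsion-free and $L\Delta^n=1$ for some $J_n\times I_n$ matrix $L$ over $R$ with finitely many non-zero entries.
\end{defin}

\begin{lemma}\label{lemma:free}
If $(\Delta^n,\phi^n)$ is split, then $1-\Delta^nL$ induces an injective map on $N^n$, and $N^n$ is free abelian.
\end{lemma}

\begin{proof}
Choose $m\in\N$ such that the entries of $mL$ are integral. Then $m(1-\Delta^nL)$ is an endomorphism of $M^{(I_n)}$ that vanishes on $\im\Delta^n$. If it annihilates $\eta\in\ker\phi^n$, then $m\eta=\Delta^n(mL\eta)$, and so $\eta\in\im\Delta^n$ because $N^n$ is torsion-free. Hence it embeds $N^n$ in the free abelian group $M^{(I_n)}$.
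\end{proof}

An element of a free abelian group is \textit{primitive} if it belongs to a basis. Every non-zero element is a multiple of a primitive one.

\begin{lemma}\label{lemma:step}
Let $\phi^n$ be a marking, and suppose that step $n+1$ kills $\xi\in\ker\phi^n$.
\begin{enumerate}[(1)]
\item The map $\phi^n$ extends to a marking $\phi^{n+1}$ of $\Delta^{n+1}$.
\item There is an exact sequence
\[
0\to\ker\Delta^n\to\ker\Delta^{n+1}\to\Z\xrightarrow{1\mapsto[\xi]}N^n\to N^{n+1}\to D.
\]
\item If $(\Delta^n,\phi^n)$ is split and $[\xi]\in N^n$ is primitive, then $(\Delta^{n+1},\phi^{n+1})$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\phi^n(P-Q)$ is atomic and vanishes at $1$. Write it as $\lambda_a\delta_a-\lambda_b\delta_b$, using Lemma~\ref{lemma:R}(4). Define $\phi^{n+1}$ to be $\lambda_a$ on the summand $p_{n+1}$, to be $\lambda_b$ on the summand $q_{n+1}$, and to be
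\[
\lambda_a\delta_a-\phi^nP=\lambda_b\delta_b-\phi^nQ
\]
on the summand $o_{n+1}$. It annihilates both expressions in \eqref{eq:step}.

(2) The map $M^{(J_{n+1})}/M^{(J_n)}\to M^{(I_{n+1})}/M^{(I_n)}$ induced by $\Delta^{n+1}$ is
\[
M^2\to M^3,\qquad(f,g)\mapsto(-f-g,\delta_af,\delta_bg).
\]
Its kernel is $\Z\cdot(-1,1)$ by Lemma~\ref{lemma:R}(1), and its cokernel is isomorphic to $D$. The snake lemma gives the required sequence with $\coker\Delta^n$ and $\coker\Delta^{n+1}$ in place of $N^n$ and $N^{n+1}$. Since $\phi^{n+1}$ extends $\phi^n$ and $\phi^n(\xi)=0$, the sequence stays exact on passing to these subgroups.

(3) The groups $N^n/\Z[\xi]$ and $D$ are torsion-free, so $N^{n+1}$ is torsion-free by (2). Let $\mathcal L\subseteq R^{J_n}\oplus R\oplus R$ be the left submodule generated by the rows of
\[
\Delta^{n+1}=\begin{pmatrix}\Delta^n&-P&-Q\\0&-1&-1\\0&\delta_a&0\\0&0&\delta_b\end{pmatrix}.
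\]
To obtain a left inverse, we must show that $\mathcal L$ is the whole module. Row operations show that $\mathcal L$ contains $(0,\delta_b,0)$ and the rows of $(\Delta^n,Q-P,0)$. Multiply the latter matrix on the left by $1-\Delta^nL$. We find that the left ideal
\[
\mathcal I=\{T\in R:(0,T,0)\in\mathcal L\}
\]
contains $\delta_a$, $\delta_b$ and the entries of $(1-\Delta^nL)(P-Q)$.

By Lemma~\ref{lemma:free} we have $(1-\Delta^nL)\xi\ne0$, so some $T\in\mathcal I$ has $T1\ne0$. By Lemma~\ref{lemma:R}(2) we may assume that $T1=1$, and then Lemma~\ref{lemma:R}(3) gives $1\in\mathcal I$. Thus $\mathcal L$ contains $(0,1,0)$, hence $(0,0,1)$, and hence the rows of $(\Delta^n,0,0)$. Since $L\Delta^n=1$, it is the whole module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
List $H$ as $h_1,h_2,\dots$, with repetitions allowed, and put $\phi^0(f[v_j])=f(z_0)h_j$. The pair $(\Delta^0,\phi^0)$ is split. We will always select $\xi_n\in\ker\phi^n$, and extend the marking by Lemma~\ref{lemma:step}(1).

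Fix a sequence $(\eta_n)_{n\ge0}$ in which every element of $M^{(I_\infty)}$ occurs infinitely often. We will arrange that, for all large $n$,
\begin{equation}\label{eq:kill}
\eta_n\in\ker\phi^n\implies[\eta_n]\in\Z[\xi_n]\ \text{in $N^n$}.
\end{equation}
The union of the $\phi^n$ is then a surjection onto $H$ with kernel $\im\Delta$, so $\coker\Delta\cong H$. Note also that $N^n\ne0$ for every $n$. Indeed, the row $v_j$ of $\Delta^n$ is zero for large $j$, and then $f[v_j]$ has non-zero class whenever $f\ne0$ and $f(z_0)=0$.

Suppose that $\kappa=0$. If $(\Delta^n,\phi^n)$ is split, then $N^n$ is free and non-zero, so we can select $\xi_n$ with $[\xi_n]$ primitive and satisfying \eqref{eq:kill}. By Lemma~\ref{lemma:step}(3), the next pair is split. Hence every $\Delta^n$ is injective, and so is $\Delta$.

Suppose that $\kappa=\infty$. Select $\xi_n=\eta_n$ if $\eta_n\in\ker\phi^n$, and $\xi_n=0$ otherwise. By Lemma~\ref{lemma:step}(2), each quotient $\ker\Delta^{n+1}/\ker\Delta^n$ is zero or infinite cyclic. It is infinite cyclic for the infinitely many $n$ with $\xi_n=0$. So $\ker\Delta$ is free of infinite rank.

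Finally suppose that $0<\kappa<\infty$. Select $\xi_n=0$ for $n<\kappa$. For $n\ge\kappa$, select $\xi_n$ with $[\xi_n]$ primitive and satisfying \eqref{eq:kill}. This is possible because each $N^n$ is free: inductively, $N^{n+1}$ contains the free group $N^n/\Z[\xi_n]$, with quotient a subgroup of the free group $D$. By Lemma~\ref{lemma:step}(2), the kernel gains a summand $\Z$ at each of the first $\kappa$ steps, and does not change afterwards.
\end{proof}

\section{Topological graphs over a base}\label{sec:graphs}

In this section we describe a class of topological graphs whose groupoids can be induced to $G$. Fix a base $B$ for $G$, and let the \textit{fibre} $\Theta$ be either $\T$ or a point. Put $u_k=b^ka^kb\in W$.

\begin{defin}
An \textit{admissible graph} is a countable directed graph $\Lambda$ with vertex set $I_\infty$, in which each edge $e$ carries the following data: a clopen \textit{domain} $U_e\subseteq B$; a locally constant \textit{word} $w_e\colon U_e\to W$; and a map $\theta_e\colon\Theta\to\Theta$ that is either constant or the identity. We write
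\[
\beta_e(z,t)=(w_e(z)z,\theta_e(t))\qquad\text{for }(z,t)\in U_e\times\Theta,
\]
and require the following.
\begin{enumerate}[label=(G\arabic*)]
\item For each $j$ there are four \textit{plain} edges, with domain $B$ and $\theta_e=\mathrm{id}$. Two have the empty word, and go from $o_j$ to $p_j$ and from $o_j$ to $q_j$. The other two are a loop at $p_j$ with word $a$, and a loop at $q_j$ with word $b$.
\item Every other edge $e$ is \textit{coded}: it has an \textit{index} $k\ge2$, and each value of $w_e$ has the suffix $u_k$. Distinct coded edges have distinct indices.
\item Each vertex in $J_\infty$ receives finitely many edges.
\item Let $v\in I_\infty$ and $v'\in I_\infty\setminus J_\infty$, and let $O\subseteq B\times\Theta$ be non-empty and open. Then infinitely many edges $e$ from $v$ to $v'$ have $U_e=B$ and $\beta_e(B\times\Theta)\subseteq O$.
\end{enumerate}
The associated topological graph $E$ has $E^0=I_\infty\times B\times\Theta$ and $E^1=\bigsqcup_e\{e\}\times U_e\times\Theta$, with
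\[
s(e,z,t)=(s(e),z,t),\qquad r(e,z,t)=(r(e),\beta_e(z,t)).
\]
\end{defin}

By (G1), (G3) and (G4), the regular vertices of $E$ are exactly those over $J_\infty$.

The word of an edge $(e,z,t)$ of $E$ is $w_e(z)$. The word $w(\mu)$ of a finite path $\mu$ is the product of the words of its edges, in order. If $s(\mu)$ has $B$-coordinate $z$, then $r(\mu)$ has $B$-coordinate $w(\mu)z$, and we put $c(\mu)=c(w(\mu),z)$. By (B2) we have $c(\mu\nu)=c(\mu)c(\nu)$. So there is a continuous homomorphism
\[
c_E\colon\GG_E\to G,\qquad c_E(\mu x,|\mu|-|\nu|,\nu x)=c(\mu)c(\nu)^{-1}.
\]

\begin{thm}\label{thm:graph}
Let $\Lambda$ be admissible. Then $\GG_E$ is principal, minimal and locally contracting, and $c_E$ is a proper cocycle. The induced space $X$ is non-compact, and $\dim X\le\dim G+\dim\Theta$. The crossed product $C_0(X)\rtimes G$ is a stable UCT Kirchberg algebra with the same $K$-theory as $\OO(E)$.
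\end{thm}

We treat the dynamics and the cocycle separately, and then complete the proof.

\begin{lemma}\label{lemma:dynamics}
The groupoid $\GG_E$ is principal, minimal and locally contracting.
\end{lemma}

\begin{proof}
Non-trivial isotropy would give an eventually periodic path, and so a cycle in $E$. The word of a cycle fixes a point of $B$, so it is empty by (B1). But the edges with empty word form no cycle. Hence $\GG_E$ is principal.

The compact open sets $Y_v=Z(\{v\}\times B\times\Theta)$, $v\in I_\infty$, partition $\partial E$. It suffices to show that for every $v$ and every non-empty basic open set $O=Z(U)\setminus Z(K)$, some open bisection carries $Y_v$ onto a proper subset of $O$. Minimality is then immediate, and local contraction follows by taking $O\subseteq Y_v$.

The set $O$ contains a finite boundary path $\mu$. Indeed, given an infinite path in $O$, take an initial segment that is longer than every path in $K$ and itself has an initial segment in $U$. If its source is regular, append the plain edge coming from over the appropriate $o_j$.

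Let $n=|\mu|$. Choose an open neighbourhood $U'\subseteq E^n$ of $\mu$ whose members have an initial segment in $U$ and none in $K$. We may assume that $s$ maps $U'$ homeomorphically onto an open set $\{v'\}\times O'$, where $v'\notin J_\infty$. By (G4) and compactness of $K$, there is an edge $e$ from $v$ to $v'$ with $U_e=B$ and $\beta_e(B\times\Theta)\subseteq O'$, such that no path in $K$ has an edge over $e$.

For $y\in Y_v$, let $e_y$ be the edge over $e$ with source $r(y)$, and let $\mu_y\in U'$ be the path with source $r(e_y)$. Then $\{(\mu_ye_yy,n+1,y):y\in Y_v\}$ is an open bisection with source $Y_v$ and range in $O\setminus\{\mu\}$.
\end{proof}

For $\mu\in E^*$, let $\|\mu\|$ be the number of its edges that lie over plain loops, plus the sum of the indices of its coded edges. No two consecutive edges have the empty word, so $|\mu|\le2\|\mu\|+1$.

\begin{lemma}\label{lemma:cancel}
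If $\mu,\nu\in E^*$ have the same source and do not have the same last edge, then $\|\mu\|+\|\nu\|\le d(w(\mu),w(\nu))+1$.
\end{lemma}

\begin{proof}
Let $y$ be the word of the maximal final segment of $\mu$ that consists of plain edges. It is a power of $a$ or of $b$, and either
\begin{equation}\label{eq:word}
w(\mu)=y\qquad\text{or}\qquad w(\mu)=w'b^k\,a^kb\,y,
\end{equation}
where $k$ is the index of the last coded edge of $\mu$. In the second case we call $w'b^k$ the \textit{head} of $w(\mu)$; in the first case the head is empty. Then $\|\mu\|$ is at most the length of the head plus $|y|$. Define $y'$ and $k'$ in the same way for $\nu$.

It is enough to show that the longest common suffix of the two words meets neither head, and contains at most one letter from $y$ and $y'$ together. We may assume that both words are non-empty. There are three cases.

If $y$ and $y'$ are both non-empty, then the last edges of $\mu$ and $\nu$ are distinct plain edges with the same source. So they lie over the two plain edges leaving some $o_j$. Hence $y$ and $y'$ are powers of different letters, and the common suffix is empty.

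If exactly one of them is empty, say $y$, then $w(\mu)$ ends in $ab$. The word $w(\nu)$ ends in $a$, ends in $bb$, or equals $b$. So the common suffix has length at most one.

If both are empty, then each path ends with a coded edge, followed by at most one edge with empty word. These two coded edges lie over different edges of $\Lambda$, since otherwise $\mu$ and $\nu$ would have the same last edge. Hence $k\ne k'$, and the common suffix is $a^{\min(k,k')}b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We first show that $c_E$ is proper. Let $\gamma_n=(\mu_nx_n,|\mu_n|-|\nu_n|,\nu_nx_n)$ be a sequence in $\GG_E$ whose ranges converge to $y$, whose sources converge to $y'$, and whose images under $c_E$ lie in a compact set. We may assume that $\mu_n$ and $\nu_n$ do not have the same last edge. By (B3) and Lemma~\ref{lemma:cancel}, the numbers $\|\mu_n\|$ and $\|\nu_n\|$ are bounded.

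The ranges of these paths lie over finitely many vertices of $\Lambda$. Each vertex receives at most two plain edges, and only finitely many edges have index below a given bound. So the paths lie over finitely many paths of $\Lambda$. Passing to a subsequence, we have $\mu_n\in K$ and $\nu_n\in K'$ for compact sets $K\subseteq E^i$ and $K'\subseteq E^j$. Then $y\in Z(K)$ and $y'\in Z(K')$, and $\sigma^i(y)=\sigma^j(y')$ by continuity. Hence $\gamma_n\to(y,i-j,y')$, and $c_E$ is proper. By Lemma~\ref{lemma:dynamics}, we may now apply Lemma~\ref{lemma:induce}.

Suppose that $X$ is compact. Since $\pi$ is open, $X=\pi(C\times\partial E)$ for some compact $C\subseteq G$. Let $y=(v_1,z,t)$, viewed as a boundary path of length zero. The elements of $\GG_E$ with source $y$ are the $(\mu,|\mu|,y)$ with $s(\mu)=y$. So for each $u\in W$, writing $\pi(c(u,z),y)$ as a point of $\pi(C\times\partial E)$ gives a path $\mu$ with $c(u,z)c(w(\mu),z)^{-1}\in C$. Hence $d(u,w(\mu))\le n_C$. But by \eqref{eq:word}, and since indices are at least $2$, no word $w(\mu)$ ends in $baba$. Taking $u=a^{n_C}baba$ gives a contradiction.

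Next we bound the dimension. If $\Theta$ is a point, then the sets $Z(U)\setminus Z(K)$ with $U$ and $K$ compact and open form a base of clopen sets, so $\dim\partial E=0$. If $\Theta=\T$, then forgetting the circle coordinates maps each compact open set $Y_v$ continuously into the boundary of the graph with fibre a point. Each non-empty preimage of a point is a circle or an inverse limit of circles. So $\dim Y_v\le1$ by Hurewicz's theorem \cite[Theorem~VI.7]{HW}. Since $X$ is locally homeomorphic to $G\times\partial E$, the bound follows.

Finally, Theorem~\ref{thm:quoted} and Lemma~\ref{lemma:induce} show that $C_0(X)\rtimes G$ is a UCT Kirchberg algebra that is Morita equivalent to $\OO(E)$. It is non-unital because $X$ is non-compact, and so it is stable.
\end{proof}

\section{Realising all stable UCT Kirchberg algebras}\label{sec:main}

We now combine the preceding sections. Section~\ref{subsec:general} proves the following theorem, and Section~\ref{subsec:Cantor} deals with zero-dimensional spaces.

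\begin{thm}\label{thm:main}
For a second countable locally compact group $G$, the following are equivalent.
\begin{enumerate}[(1)]
\item $G$ has a binary tree.
\item Some crossed product $C_0(X)\rtimes_rG$ is a Kirchberg algebra.
\item Every stable UCT Kirchberg algebra is isomorphic to $C_0(X)\rtimes G$ for a free, minimal, amenable action of $G$ on a space $X$ with $\dim X\le\dim G+1$.
\end{enumerate}
\end{thm}

\subsection{Prescribing the $K$-theory}\label{subsec:general}

\begin{prop}\label{prop:K}
Let $B$ be a base, and let $H_0,H_1$ be countable abelian groups. There is an admissible graph with fibre $\T$ such that $K_i(\OO(E))\cong H_i$ for $i=0,1$. The fibre can instead be a point if $H_1$ is free of rank $\kappa$, and either $\kappa\in\{0,\infty\}$ or $D$ is free.
\end{prop}

\begin{proof}
Let $\Theta=\T$. We identify $K_0(C(B\times\T))$ with $M$ by rank, and $K_1(C(B\times\T))$ with $M$ by winding number. For an edge $e$, let $T_{e,0}$ be the integral operator given by
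\[
(T_{e,0}f)(z)=\begin{cases}f(w_e(z)z)&\text{if }z\in U_e,\\0&\text{otherwise.}\end{cases}
\]
Let $T_{e,1}=T_{e,0}$ if $\theta_e$ is the identity, and $T_{e,1}=0$ if $\theta_e$ is constant. The correspondence of $E$ is the direct sum of the modules $C(U_e\times\T)$, with left actions given by composition with $\beta_e$. So the maps of Theorem~\ref{thm:sixterm} are
\[
\Delta_i\colon M^{(J_\infty)}\to M^{(I_\infty)},\qquad\Delta_i(f[v])=f[v]-\sum_{r(e)=v}(T_{e,i}f)[s(e)].
\]

We start with the plain edges, and successively add finitely many coded edges from $I_n$ to $\{p_{n+1},q_{n+1}\}$. Each $\Delta_i$ then arises from Construction~\ref{con:steps}. The columns $P_i$ and $Q_i$ at step $n+1$ are the contributions of the coded edges into $p_{n+1}$ and $q_{n+1}$, respectively.

Suppose that $n$ steps have been made. For $i=0,1$, let $\xi^{(i)}\in M^{(I_n)}$ be the element selected for $\Delta_i$ by the rule of Theorem~\ref{thm:rule}, with $H=H_i$ and $\kappa=0$. Write $\xi^{(1)}$ and $\xi^{(0)}-\xi^{(1)}$ as finite sums of terms $\pm1_U[v]$. For each term, add an edge $e$ with source $v$, domain $U$ and word $u_k$, where $k$ is an unused even index. Its range is $p_{n+1}$ if the sign is positive, and $q_{n+1}$ otherwise. Let $\theta_e$ be the identity for the terms of $\xi^{(1)}$, and constant for the terms of $\xi^{(0)}-\xi^{(1)}$. Then $P_i1-Q_i1=\xi^{(i)}$ for both $i$. By Theorem~\ref{thm:rule}, each $\Delta_i$ is injective with cokernel $H_i$.

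It remains to secure (G4). Consider the triples $(v,v',O_1\times O_2)$ as in (G4), with $O_1\times O_2$ taken from a countable base of non-empty open rectangles. List them so that each occurs infinitely often. For the $m$th triple, put $k=2m+1$. By (B1) and compactness, there is a locally constant map $h\colon B\to W$ with $h(z)u_kz\in O_1$ for all $z$. Add an edge $e$ of index $k$ from $v$ to $v'$, with domain $B$, word $h(z)u_k$, and $\theta_e$ constant with value in $O_2$. These edges have range outside $J_\infty$, so they do not change $\Delta_0$ or $\Delta_1$. The graph is now admissible, and Theorem~\ref{thm:sixterm} gives $K_i(\OO(E))\cong H_i$.

If $\Theta$ is a point, then Theorem~\ref{thm:sixterm} gives $K_0(\OO(E))\cong\coker\Delta_0$ and $K_1(\OO(E))\cong\ker\Delta_0$. We run the same construction with $\xi^{(1)}=0$, and with $\xi^{(0)}$ selected by the rule for $H_0$ and $\kappa$.
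\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1), and let $A$ be a stable UCT Kirchberg algebra. Proposition~\ref{prop:base} gives a base, and Proposition~\ref{prop:K} gives an admissible graph with $K_*(\OO(E))\cong K_*(A)$. By Theorem~\ref{thm:graph} and Lemma~\ref{lemma:induce}, the induced action has the properties listed in (3). Its crossed product is isomorphic to $A$ by Theorem~\ref{thm:quoted}(2).

Condition (3) implies (2), since the full and reduced crossed products of an amenable action agree. Condition (2) implies (1) by Proposition~\ref{prop:notree}.
\end{proof}

Together with Remark~\ref{rmk:trees}, this gives Theorem~\ref{thm:A} and the rest of Theorem~\ref{thm:C}.

\begin{coro}\label{coro:discrete}
A countable group satisfies the conditions of Theorem~\ref{thm:main} if and only if it is not supramenable. A connected Lie group satisfies them if and only if it has exponential growth.
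\end{coro}

\subsection{Actions on the non-compact Cantor set}\label{subsec:Cantor}

\begin{thm}\label{thm:Cantor}
Let $G$ be a countable non-supramenable group and $A$ a stable UCT Kirchberg algebra. In each of the cases (1)--(3) of Theorem~\ref{thm:B}, there is a free, minimal, amenable action of $G$ on the non-compact Cantor set $X$ with $C_0(X)\rtimes G\cong A$. On the other hand, if $2\le n<\infty$ and $X$ is any zero-dimensional $\F_n$-space, then $K_1(C_0(X)\rtimes_r\F_n)$ is free abelian.
\end{thm}

\begin{proof}
The last assertion follows from the Pimsner--Voiculescu sequence \cite{PV}. Since $K_1(C_0(X))=0$, that sequence embeds $K_1(C_0(X)\rtimes_r\F_n)$ in the free abelian group $C_c(X,\Z)^n$.

In cases (1) and (2), Propositions~\ref{prop:base} and~\ref{prop:K} let us take $\Theta$ to be a point in the proof of Theorem~\ref{thm:main}. The space $X$ is then zero-dimensional and non-compact. It has no isolated points, because $G\ltimes X$ is locally contracting. This settles these two cases.

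For case (3) we need the homology of the actions just constructed. Each fibre of $\pi\colon G\times\partial E\to X$ is in bijection with an orbit of $\GG_E$. Joining each $y$ to $\sigma(y)$ makes this orbit into a tree, since $\sigma$ has no periodic points. We obtain a sequence of $G$-modules
\[
0\to C_c(G\times\dom\sigma,\Z)\to C_c(G\times\partial E,\Z)\to C_c(X,\Z)\to0,
\]
whose stalk at each point of the zero-dimensional space $X$ is the augmented chain complex of one of these trees. The sequence is therefore exact. Its first two terms are free $\Z G$-modules, so $H_p(G,C_c(X,\Z))=0$ for $p\ge2$. By Theorem~\ref{thm:quoted}(3), the homology in degrees $0$ and $1$ is the $K$-theory of the crossed product.

Now let $\Gamma=\Gamma_1\times\dots\times\Gamma_4\subseteq G$ be as in case (3), where $\Gamma_3$ has a proper free semigroup. By cases (1) and (2), there are $\Gamma_i$-spaces $X_i$ as above whose homology groups in degrees $0$ and $1$ are, for $i=1,2,3,4$ in turn,
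\[
(K_0(A),0),\qquad(K_1(A),0),\qquad(0,\Z),\qquad(0,0).
\]
The action of $\Gamma$ on $Y=X_1\times\dots\times X_4$ is free, minimal, amenable and locally contracting. By the K\"unneth formula, $H_*(\Gamma,C_c(Y,\Z))=0$.

We cut $Y$ open along two families of closed sets, in the manner of Denjoy. Choose points $x_i\in X_i$, and a point $x_4'\in X_4$ outside the orbit of $x_4$. Put
\[
S_0=X_1\times\{(x_2,x_3,x_4)\},\qquad S_1=\{x_1\}\times X_2\times X_3\times\{x_4'\}.
\]
Their stabilisers are $\Gamma_1$ and $\Gamma_2\times\Gamma_3$, and the family $\mathcal S$ of their translates is pairwise disjoint. For $i=0,1$, choose a locally constant map $\chi_{S_i}\colon Y\setminus S_i\to\{0,1\}$ that depends only on the coordinates held fixed in $S_i$, and takes both values near every point of $S_i$. These maps are invariant under the stabilisers, so translation defines $\chi_S$ for all $S\in\mathcal S$. Put
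\[
Y'=\{(y,\epsilon)\in Y\times\{0,1\}^{\mathcal S}:\epsilon_S=\chi_S(y)\text{ whenever }y\notin S\}.
\]

This is a closed $\Gamma$-invariant set. The projection $Y'\to Y$ is proper; it is two-to-one over the members of $\mathcal S$, and one-to-one elsewhere. By the choice of the $\chi_S$, every non-empty open subset of $Y'$ contains the preimage of a non-empty open subset of $Y$. It follows that $Y'$ is a non-compact Cantor set, and that the action on it is minimal and locally contracting. The action is free and amenable because the action on $Y$ is.

Taking the difference of the two values of a function on each two-point fibre gives an exact sequence of $\Gamma$-modules
\[
0\to C_c(Y,\Z)\to C_c(Y',\Z)\to\bigoplus_{S\in\mathcal S}C_c(S,\Z)\to0 .
\]
The last map is onto because it sends the function $(y,\epsilon)\mapsto f(y)\epsilon_S$ to $f|_S$, for $f\in C_c(Y,\Z)$. By the long exact sequence and Shapiro's lemma,
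\[
H_*(\Gamma,C_c(Y',\Z))\cong H_*(\Gamma_1,C_c(X_1,\Z))\oplus H_*(\Gamma_2\times\Gamma_3,C_c(X_2\times X_3,\Z)).
\]
By the K\"unneth formula, this is $K_0(A)$ in degree $0$, is $K_1(A)$ in degree $1$, and vanishes otherwise. Theorem~\ref{thm:quoted} now gives $C_0(Y')\rtimes\Gamma\cong A$.

Finally, apply Lemma~\ref{lemma:induce} to the proper cocycle $\Gamma\ltimes Y'\to\Gamma\subseteq G$. The induced space $X=G\times_\Gamma Y'$ is a countable disjoint union of copies of $Y'$, so it is a non-compact Cantor set. Its crossed product is non-unital and Morita equivalent to $A$, and hence isomorphic to $A$.
\end{proof}

\begin{remark}
Stability cannot be dropped from Theorem~\ref{thm:A}. An amenable group has no unital Kirchberg crossed product, since its actions on compact spaces have invariant probability measures. For $\F_n$ acting on a non-empty compact space $X$, the Pimsner--Voiculescu sequence shows that $K_1(C(X)\rtimes_r\F_n)\ne0$, so no Cuntz algebra occurs.

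One case of the dimension question is left open by our results. If $K_1(A)$ is free of finite positive rank, we do not know whether every countable non-supramenable group realises $A$ on a zero-dimensional space. By Proposition~\ref{prop:K}, it would suffice to find a base for which $D$ is free abelian.
\end{remark}

\end{document}
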